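\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Ft}{\widetilde F}
\newcommand{\sK}{\mathcal K}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{Stochastic Latency Effects and the Always-Uncured Stratum without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A treatment that cures some patients may also delay failure among those whom neither treatment cures. The \emph{stochastic latency effect} of Linero, Rubio and Basak is an identified proxy for this \emph{always-uncured} effect, but its link to that effect has required monotonicity, together with either principal ignorability or equal cure rates. We replace these conditions by a larger model in which the arms share an unmeasured prognostic factor of arbitrary distribution. In this model, the data imply that the arm with the higher cure rate is at least as good for the always-uncured, at all horizons up to $t$, if and only if the stochastic latency effect is nonnegative at those horizons. We give the optimal constant in this comparison and characterize all copulas for which the resulting sign rule is valid. We also obtain the exact identified set for the time gained by the always-uncured, bounds on their restricted mean effect, and a sharp bound on the error of the proxy in the promotion-time model.
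\end{abstract}

\section{Introduction}

When a disease can be cured, a gain in restricted mean survival time (RMST) has two possible sources: more patients are cured, or the others fail later. \citet{linero2026} separate these by writing the RMST effect as the sum of a stochastic cure effect and a stochastic latency effect $\Delta_{SL}$. Their Proposition~3 gives $\Delta_{SL}$ a patient-level meaning. Suppose that everyone cured by control would be cured by treatment (\emph{monotonicity}). Then $\Delta_{SL}$ is proportional to the effect $\Delta_{UU}$ in the always-uncured principal stratum \citep{frangakis2002}, provided that the cure rates are equal or that principal ignorability holds.

These conditions are restrictive. Monotonicity is doubtful when two active drugs are compared, and principal ignorability is doubtful whenever unmeasured disease burden affects both cure and timing. In fact, it typically fails in the promotion-time model used to estimate $\Delta_{SL}$ once the arms share some of their latent causes (Proposition~\ref{prop:poisson}).

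We determine what $\Delta_{SL}$ says about $\Delta_{UU}$ when both conditions fail because of such a shared factor. Our contributions are the following.
\begin{enumerate}
\item We give necessary and sufficient conditions for the sign of the curve $\Delta_{UU}(\cdot)$ to be identified, with optimal constants (Theorem~\ref{thm:sign}). In particular, if the RMST and stochastic latency curves have a common sign, then $\Delta_{UU}$ has that sign. We characterize the copulas for which this rule holds, and we give a version that needs no cure threshold.
\item We find, in closed form, the identified set for the time gained by the always-uncured (Theorem~\ref{thm:shift}). It is a single point when the cure rates agree, even without monotonicity.
\item We bound the size of $\Delta_{UU}$ (Theorem~\ref{thm:size}). Under positive dependence alone, both sharp endpoints are explicit. Under a shared factor, one sharp endpoint is explicit and the other is determined to any prescribed accuracy.
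\end{enumerate}
The key step is an inequality for one-factor copulas. Restricting attention to the always-uncured selects early failures in both arms, and the inequality shows that this selection is always at least as strong in the arm with the lower cure rate.

\subsection{Related Work}

\citet{wang2024} introduced the always-uncured effect and identified it from monotonicity and a substitution variable. \citet{torrini2026} use conditional monotonicity with either such a variable or stratum-specific Cox models.

Formally, $\Delta_{UU}$ is a survivor average causal effect. Its sharp nonparametric bounds are due to \citet{zhang2003} and \citet{imai2008}; see also \citet{huber2015}, and \citet{semenova2026} for sharp aggregation over covariates. When the two cure probabilities sum to at least one, the stratum can be arbitrarily small, and these bounds use only the supports of the failure times. \citet{chen2026} and \citet{park2026} derive sharp bounds for user-specified departures from principal ignorability. Closest to our sign result is the observation that the crude contrast bounds the principal effect under monotonicity and a ranking assumption \citep{zhang2003,chiba2011}. Without monotonicity, that argument leaves two biases of opposite sign, and our inequality is what compares them. It requires no sensitivity parameter or auxiliary variable.

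The modeling ingredients are established. Shared frailties appear in \citet{oakes1989}, in promotion-time models in \citet{chen2002}, and as cross-world models in \citet{nevo2022}. \citet{hayden2005} use cross-world independence, and \citet{frandsen2021} use mutual stochastic increasingness to bound the distribution of treatment effects. Our copula inequality is a multiplicative analogue of the Schur-concavity studied by \citet{durante2003}, and we pass from survival curves to RMST by a classical majorization argument \citep{marshall2011}.

\section{Notation and Definition of Causal Parameters}

Let $T(a)\in[0,\infty]$ be the potential failure time under treatment $a\in\{0,1\}$, where $T(a)=\infty$ means cure, and let $R(a,t)=\min\{T(a),t\}$. As in Proposition~3 of \citet{linero2026}, we condition on covariates $X=x$. We suppress $x$, and every object below may depend on it. Write
\[
F_a(s)=\Pr\{T(a)\le s\},\qquad p_a=\Pr\{T(a)<\infty\},\qquad U_a(s)=F_a(s)/p_a,
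\]
so that $U_a$ is the failure distribution of the uncured. We assume $0<p_a<1$.

\paragraph{Causal Effects}
The cure effect is $\Delta_C=p_0-p_1$. The RMST and stochastic latency effects are
\[
\Delta_R(t)=\int_0^t(F_0-F_1)\,ds,\qquad
\Delta_{SL}(t)=\frac{p_0+p_1}{2}\,d(t),\qquad
d(t)=\int_0^t(U_0-U_1)\,ds .
\]
The strata $UU,UC,CU,CC$ record whether a patient is uncured or cured, first under control and then under treatment. Our target is $\Delta_{UU}(t)=\E\{R(1,t)-R(0,t)\mid UU\}$, and we put $\pi=\Pr(UU)$.

Let $B_{a,S}=\E\{R(a,t)\mid S\}$ for a stratum $S$. Splitting each arm's uncured patients into their two strata gives
\begin{equation}\label{eq:identity}
d(t)=\Delta_{UU}(t)+\frac{\Pr(UC)}{p_0}(B_{0,UU}-B_{0,UC})-\frac{\Pr(CU)}{p_1}(B_{1,UU}-B_{1,CU}).
\end{equation}
The identity of \citet{linero2026} is the case $\Pr(CU)=0$. We are concerned with the case where neither correction vanishes.

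\subsection{Identification Assumptions}

Assumptions 1--5, listed in Section~\ref{sec:assumptions}, are the usual conditions for causal survival analysis together with a cure threshold $\tau$. They identify $F_a$ and $p_a$ and leave the coupling of $T(0)$ and $T(1)$ free. We take $0<t\le\tau$ throughout. By Sklar's theorem there is a copula $K$ such that, for all finite $s$,
\begin{equation}\label{eq:sections}
\Pr\{T(0)\le s,\,UU\}=K\{F_0(s),p_1\},\qquad
\Pr\{T(1)\le s,\,UU\}=K\{p_0,F_1(s)\}.
\end{equation}
Hence $\pi=K(p_0,p_1)$, and $\Delta_{UU}(t)$ equals
\begin{equation}\label{eq:target}
\Delta^K(t)=\frac1{K(p_0,p_1)}\int_0^t\big\{K(F_0,p_1)-K(p_0,F_1)\big\}\,ds .
\end{equation}

We model the coupling through an unmeasured prognostic factor $V$. Suppose that $T(0)$ and $T(1)$ are independent given $V$, and that
\begin{equation}\label{eq:factor}
\Pr\{T(a)\le s\mid V\}=L\{\alpha_a(s)+V\}.
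\end{equation}
The law of the real variable $V$ and the nondecreasing functions $\alpha_0,\alpha_1$ are unspecified. The link $L$ is a distribution function with positive density, and we require that its \emph{reversed hazard $r=L'/L$ be log-concave}. The logit, probit, log-log and complementary log-log links all qualify. With the last of these, \eqref{eq:factor} is the promotion-time model \citep{yakovlev1996,chen1999} with an arbitrary frailty $e^V$.

The copula $K_V$ of this model is defined by
\[
K_V\{H(y),H(y')\}=\E\{L(y+V)L(y'+V)\},\qquad H(y)=\E\,L(y+V).
\]
Let $\sK_L$ be the closure of $\{K_V\}$ under uniform convergence.

\paragraph{Assumption 6: Shared Prognosis.}
Equation~\eqref{eq:sections} holds for some $K\in\sK_L$.

\medskip
Any copula can be combined with any marginals, so this assumption is not testable. The \emph{identified set} of a parameter is its range over $K\in\sK_L$ with $F_0,F_1$ held fixed. An important subfamily of $\sK_L$ (Lemma~\ref{lem:class}) is
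\begin{equation}\label{eq:Kw}
K_w(\xi,\eta)=\min(\xi,\eta,w)+\frac{(\xi-w)_+(\eta-w)_+}{1-w},\qquad 0\le w<1 .
\end{equation}
Under $K_w$, the fraction $w$ of patients with the worst prognosis keep their ranks across arms, and the remaining patients are ranked independently.

\subsection{Competing-Cause Models}\label{sec:causes}

Assumption~6 also follows from the usual mechanistic account of cure. Suppose that a patient carries $N$ latent causes. These have potential promotion times $\{Z_j(0),Z_j(1)\}\in[0,\infty]^2$, which are i.i.d.\ and independent of $N$. Set $T(a)=\min_{j\le N}Z_j(a)$, with $\min\emptyset=\infty$. Call a cause \emph{active} under $a$ if $Z_j(a)<\infty$.

\begin{proposition}\label{prop:causes}
Suppose that the events that a cause is active under $0$ and under $1$ are nonnegatively correlated. Suppose also that, given $Z_j(a)<\infty$, the value of $Z_j(a)$ is independent of whether the cause is active under $1-a$. Then, for every distribution of $N$, Assumption~6 holds with the complementary log-log link.
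\end{proposition}

Proofs are collected in the Supplementary Material. Taking $N\equiv1$ shows that Assumption~6 contains both cases in which \citet{linero2026} obtain proportionality: monotonicity with $\Delta_C=0$, and monotonicity with principal ignorability (in its distributional form). For general $N$, neither monotonicity nor principal ignorability need hold for patients.

\section{Stochastic Latency and the Always-Uncured Effect}

\subsection{The Direction of the Effect}

Label the arms so that $p_1\le p_0$, and define the identified quantities
\[
\kappa=\frac{\Delta_C}{1-p_1},\qquad
\Delta_{RP}(t)=\frac1{p_1}\int_0^t\{\min(F_0,p_1)-F_1\}\,ds .
\]
The second is the value that $\Delta_{UU}(t)$ takes under rank preservation.

\begin{theorem}\label{thm:sign}
Suppose that Assumptions 1--6 hold and $p_1\le p_0$.
\begin{enumerate}
\item[(a)] If $\Delta_{SL}\ge0$ on $[0,t]$, then
\[
\Delta_{UU}(t)\ \ge\ \kappa\,\frac{2\Delta_{SL}(t)}{p_0+p_1}\ \ge\ 0 .
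\]
\item[(b)] If $\Delta_{RP}\le0$ on $[0,t]$, then $\Delta_{UU}(t)\le\kappa\,\Delta_{RP}(t)\le0$.
\item[(c)] The identified set of $\Delta_{UU}(t)$ contains every number between $d(t)$ and $\Delta_{RP}(t)$. Consequently, the data imply $\Delta_{UU}\ge0$ on $[0,t]$ if and only if $\Delta_{SL}\ge0$ on $[0,t]$. They imply $\Delta_{UU}\le0$ on $[0,t]$ if and only if $\Delta_{RP}\le0$ on $[0,t]$.
\end{enumerate}
For each pair $(p_0,p_1)$, both (a) and (b) fail for some marginals if $\kappa$ is increased.
\end{theorem}

Thus an infinite-dimensional sensitivity analysis for the sign reduces to checking two curves. Since $p_1\Delta_{RP}\le\Delta_R$, we obtain a rule that does not depend on which arm cures more patients.

\begin{corollary}[Sign rule]\label{cor:rule}
Under Assumptions 1--6, if $\Delta_R$ and $\Delta_{SL}$ are both nonnegative on $[0,t]$, or both nonpositive on $[0,t]$, then so is $\Delta_{UU}$.
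\end{corollary}

If the same direction holds at almost every $x$, it also holds for the population always-uncured effect, which is a weighted average of the conditional effects. The next result identifies exactly what the rule requires of the coupling.

\begin{proposition}\label{prop:char}
Let $K$ be any copula that is positive on $(0,1)^2$. The sign rule holds for $\Delta^K$, for all marginals and horizons, if and only if
\begin{enumerate}
\item[(K1)] $K$ is symmetric;
\item[(K2)] $K(\cdot,\eta)$ is concave on $[0,\eta]$ for every $\eta\in(0,1)$;
\item[(K3)] $K(up',p)\ge K(up,p')$ whenever $0<p\le p'<1$ and $0\le u\le1$.
\end{enumerate}
\end{proposition}

Condition (K3) is the comparison of selection effects described in the introduction. It does not follow from symmetry and positive dependence. For example, let $\varphi(z)=\min\{z,(z+0.1)/2,1-z\}$. The copula $K(\xi,\eta)=\xi\eta+\varphi(\xi)\varphi(\eta)$ is symmetric and concave in each argument, yet $K(0.2,0.2)=0.0625<0.065=K(0.1,0.4)$.

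\paragraph{Without a Cure Threshold}
Suppose that follow-up ends at $\tau$ but failures may occur later. Assume $0<F_a(\tau)<1$, so that we know only $p_a\in[F_a(\tau),1)$. We allow a prior restriction $p_0/p_1\le\Gamma$ with $1\le\Gamma\le1/F_1(\tau)$. The choice $\Gamma=1/F_1(\tau)$ imposes nothing.

\begin{corollary}\label{cor:threshold}
In this setting, under Assumptions 1--4 and 6, the data imply $\Delta_{UU}\ge0$ on $[0,t]$ if and only if $\int_0^sF_0\ge\Gamma\int_0^sF_1$ for all $s\le t$.
\end{corollary}

\subsection{The Time Gained by the Always-Uncured}

Suppose that each $F_a$ is continuous and strictly increasing on $[0,\tau]$, with $F_a(0)=0$. Define $Q(s)\in[0,\tau]$ by
\[
\Pr\{T(1)\le Q(s)\mid UU\}=\Pr\{T(0)\le s\mid UU\}.
\]
Then $Q(s)-s$ is the shift function of \citet{doksum1974} within $UU$. It is the extra time that treatment provides before the stratum reaches a given survival level.

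\begin{theorem}\label{thm:shift}
Under Assumptions 1--6 with $p_1\le p_0$, the value $Q(s)$ is unique for each $s\in[0,\tau]$, and its identified set is exactly
\[
\Big[\,U_1^{-1}\{U_0(s)\},\ \ F_1^{-1}\big(\min\{F_0(s),p_1\}\big)\Big].
\]
In particular, $Q=U_1^{-1}\circ U_0$ is point identified when $\Delta_C=0$.
\end{theorem}

The left endpoint matches quantiles among the uncured, and the right endpoint matches quantiles in the whole population. On this scale, therefore, the robustness to equal cure rates found by \citet{linero2026} does not need monotonicity.

\subsection{The Size of the Effect}

For $0\le w\le p_1\le p_0$, put
\[
\pi_w=w+\frac{(p_0-w)(p_1-w)}{1-w},\qquad
\Phi_{a,w}(u)=\frac{K_w(up_a,p_{1-a})}{\pi_w}.
\]
The function $\Phi_{a,w}$ is piecewise linear through $(0,0)$, $(w/p_a,w/\pi_w)$ and $(1,1)$. All optimizations below are over $w\in[0,p_1]$.

\begin{theorem}\label{thm:size}
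Suppose that Assumptions 1--5 hold and $p_1\le p_0$.
\begin{enumerate}
\item[(a)] If $K$ is assumed only to be concave in each argument (mutual stochastic increasingness), the identified set of $\Delta_{UU}(t)$ is
\[
\Big[\min_w\int_0^t\{U_0-\Phi_{1,w}(U_1)\}\,ds,\ \ \max_w\int_0^t\{\Phi_{0,w}(U_0)-U_1\}\,ds\Big].
\]
\item[(b)] Under Assumption 6, the identified set is a subinterval $[\lambda_-,\lambda_+]$ of this, with
\begin{align*}
\lambda_+&=\max_w\int_0^t\{\Phi_{0,w}(U_0)-\Phi_{1,w}(U_1)\}\,ds,\\
\lambda_-&\ge\min_w\int_0^t\{\Phi_{1,w}(U_0)-\Phi_{1,w}(U_1)\}\,ds .
\end{align*}
The inequality is an equality if $p_0=p_1$. In general, let $\lambda_n$ be the infimum of $\Delta^{K_V}(t)$ over $V$ uniform on $n$ points, with repetitions allowed. Then $0\le\lambda_n-\lambda_-\le9t/(2np_0p_1)$.
\end{enumerate}
\end{theorem}

\subsection{The Promotion-Time Model}

More can be said when the counts are Poisson, as in the model fitted by \citet{linero2026}. Let $N(a)=N_{01}+N_a'$, where $N_{01},N_0',N_1'$ are independent Poisson variables with means $\gamma,\theta_0-\gamma,\theta_1-\gamma$. Given these counts, let $T(a)$ be distributed as the minimum of $N(a)$ independent draws from a distribution $\Ft_a$. The marginal survival function is $\exp\{-\theta_a\Ft_a(s)\}$ whatever the rate $\gamma\in[0,\min(\theta_0,\theta_1)]$ of shared causes. Define
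\[
\varepsilon(\theta)=\frac{e^{\zeta-1}-\zeta}{\theta},\qquad\zeta=\frac{\theta}{e^\theta-1}.
\]

\begin{proposition}\label{prop:poisson}
In this model, for all $\theta_0,\theta_1>0$ and all $\gamma,\Ft_0,\Ft_1$,
\[
-t\,\varepsilon(\theta_1)\ \le\ \Delta_{UU}(t)-\frac{2\Delta_{SL}(t)}{p_0+p_1}\ \le\ t\,\varepsilon(\theta_0),
\]
and $\varepsilon(\theta)\le\theta/8$. Each bound is the best possible in terms of $t$ and the one rate appearing in it. If $0<\gamma<\theta_0$ and $0<\Ft_0<1$ on a subinterval of $[0,t]$, then $B_{0,UU}<B_{0,UC}$, so principal ignorability fails.
\end{proposition}

Numerically, $\varepsilon$ peaks at about $0.095$, near $\theta=2.2$. If both cure rates are at least $e^{-0.2}\approx0.82$, the proxy errs by at most $2.5\%$ of the horizon.

\section{A Worked Example}\label{sec:example}

Take $p_0=0.4$, $p_1=0.2$, $U_0(s)=s$, $U_1(s)=s^2$ and $t=\tau=1$, so that $d(1)=1/6$. In the table, ``ranking'' means that, in each arm, the always-uncured fail no later on average than the other uncured patients.

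\begin{center}
\begin{tabular}{ll}
\toprule
Cross-world assumption & Identified set for $\Delta_{UU}(1)$\\
\midrule
None & $(-1,\ 1)$\\
Ranking & $(-1/2,\ 2/3)$\\
Monotonicity & $[-1/12,\ 5/12]$\\
Monotonicity and ranking & $[1/6,\ 5/12]$\\
Assumption 6 & $[\lambda_-,\ 5/12]$, with $0.162\le\lambda_-\le1/6$\\
\bottomrule
\end{tabular}
\end{center}

The first four rows are the classical trimming bounds, and the last is derived in Section~\ref{sec:details}. Here Assumption~6 recovers almost the same interval as monotonicity and ranking together, while allowing patients whom only the control cures. Theorem~\ref{thm:shift} adds that $\sqrt s\le Q(s)\le\sqrt{\min(2s,1)}$.

\section{Discussion}

Under a shared prognostic factor, the stochastic latency curve is exactly the criterion for concluding that the more curative arm does not harm the always-uncured. The conclusion is one-sided. If $U_0=U_1$ and $p_1<p_0$, then $\Delta_{SL}\equiv0$, yet the identified set for $\Delta_{UU}(t)$ has left endpoint zero and contains the typically positive value $\Delta_{RP}(t)$. A null latency effect, such as that estimated by \citet{linero2026} for CALGB 40101, therefore need not mean a null effect on the always-uncured. Our criteria depend only on the two survival curves and can be evaluated on posterior draws from any cure model.

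Assumption~6 remains a cross-world restriction. Model~\eqref{eq:factor} allows the treatment effect to vary freely with time and measured covariates, but not with $V$ on the link scale. We have also not found a closed form for $\lambda_-$ when the cure rates differ; Theorem~\ref{thm:size} gives an explicit bound and a convergent approximation. Sampling theory for the bounds, and their sharp aggregation over covariates, are not treated here.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bfseries Supplementary Material}\end{center}

\section{Causal Identification Assumptions}\label{sec:assumptions}

With treatment $A$ and censoring time $C$, we observe $X$, $A$, $\min(T,C)$ and $1(T\le C)$.
\begin{description}
\item[Assumption 1.] There is no interference, and $T=T(A)$.
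\item[Assumption 2.] $\Pr(A=1\mid X)$ is bounded away from $0$ and $1$.
\item[Assumption 3.] $\{T(0),T(1)\}\perp A\mid X$.
\item[Assumption 4.] $C\perp T\mid A,X$.
\item[Assumption 5.] For a known $\tau$, $\Pr\{\tau<T(a)<\infty\mid X\}=0$ and $\Pr(C>\tau\mid A,X)>0$.
\end{description}
Given any joint law of $\{T(0),T(1)\}$ with the identified marginals, drawing $A$ and $C$ independently of it, given $X$, reproduces the observed distribution. Thus every copula is compatible with the data. The proofs use Assumption~5 only to identify the marginals.

\section{Proofs}

We use two standard facts. First, copulas are nondecreasing and 1-Lipschitz in each argument. Second, Chebyshev's association inequality states that if $f$ is nondecreasing, $g$ is nonincreasing and $W\ge0$ is a weight, then
\[
\E\{Wf(V)g(V)\}\,\E(W)\le\E\{Wf(V)\}\,\E\{Wg(V)\}.
\]

\paragraph{The Links}
For the logit link $r=1-L$, and for the log-log link $r(y)=e^{-y}$; both are log-concave. For the complementary log-log link, $(\log r)'(y)=1-z/(1-e^{-z})$ with $z=e^y$, which decreases. For the probit link, $(\log r)''(y)=-\operatorname{Var}(Z\mid Z\le y)$ with $Z$ standard normal.

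\begin{lemma}\label{lem:class}
The set $\sK_L$ is compact and connected, and it contains every $K_w$. Each $K_V$ is within $3/(2n)$, uniformly, of some $K_{V'}$ with $V'$ uniform on $n$ points.
\end{lemma}

\begin{proof}
Suppose that the distribution functions of $V$ and $V'$ differ by at most $\delta$. Expectations of nondecreasing $[0,1]$-valued functions then differ by at most $\delta$. Apply this to $L(y+\cdot)$, $L(y'+\cdot)$ and their product. The Lipschitz property gives $\|K_V-K_{V'}\|_\infty\le3\delta$.

Placing $V'$ at the $(j-\tfrac12)/n$ quantiles of $V$ gives $\delta\le1/(2n)$. Mixing two laws of $V$ gives a continuous path of copulas, so $\{K_V\}$ and its closure are connected. Compactness follows from the Arzel\`a--Ascoli theorem.

Let $J$ be uniform on $(0,1)$ and $V_n=n(2-J)1(J\le w)$. For $0<\xi<w$ take $y_n=-n(2-\xi)$, and for $w<\xi<1$ take $y_n=L^{-1}\{(\xi-w)/(1-w)\}$. Then $L(y_n+V_n)$ converges almost surely to
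\[
h_\xi=1\{J\le\min(\xi,w)\}+\frac{(\xi-w)_+}{1-w}\,1(J>w).
\]
We have $\E h_\xi=\xi$ and $\E(h_\xi h_\eta)=K_w(\xi,\eta)$. Dominated convergence and the Lipschitz property give $K_{V_n}\to K_w$ uniformly.
\end{proof}

\begin{lemma}\label{lem:key}
Every $K\in\sK_L$ is symmetric, is concave on $[0,1]$ in each argument, and satisfies (K3).
\end{lemma}

\begin{proof}
These properties pass to limits, so by Lemma~\ref{lem:class} we may take $K=K_V$ with $V$ finitely supported. Symmetry is clear.

The function $r$ is nonincreasing. Otherwise log-concavity would force it to decay exponentially at $-\infty$, whereas $\int_{-\infty}^0r=\int_{-\infty}^0(\log L)'=\infty$. Hence $L$ and $L'=rL$ are log-concave.

Let $\xi=H(y)$ and $\eta=H(y')$. Then
\[
\partial_1K(\xi,\eta)=\frac{\E\{L'(y+V)L(y'+V)\}}{\E\,L'(y+V)}.
\]
Increasing $y$ multiplies the weight $L'(y+V)$ by a nonincreasing function of $V$, while $L(y'+V)$ is nondecreasing in $V$. By Chebyshev's inequality, $\partial_1K$ is nonincreasing in $\xi$. This proves concavity.

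Now let $y\le y'$, and write $P=L(y+V)$, $P_*=L(y'+V)$, $\rho=r(y+V)$ and $\rho_*=r(y'+V)$. As functions of $V$, both $P/P_*$ and $P$ are nondecreasing, while $\rho$ and $\rho_*/\rho$ are nonincreasing. The last of these facts is the log-concavity of $r$. Apply Chebyshev's inequality to $(P/P_*,\rho)$ with weight $P_*$, and to $(P,\rho_*/\rho)$ with weight $P_*\rho$. This gives
\[
\E(P\rho)\,\E(P_*)\le\E(P)\,\E(P_*\rho),\qquad
\E(PP_*\rho_*)\,\E(P_*\rho)\le\E(PP_*\rho)\,\E(P_*\rho_*).
\]
Therefore, for $\xi\le\eta$,
\[
\xi\,\partial_1K=\frac{\E(P)\,\E(PP_*\rho)}{\E(P\rho)}
\ge\frac{\E(P_*)\,\E(PP_*\rho)}{\E(P_*\rho)}
\ge\frac{\E(P_*)\,\E(PP_*\rho_*)}{\E(P_*\rho_*)}=\eta\,\partial_2K .
\]
So $K(\xi e^c,\eta e^{-c})$ is nondecreasing in $c$ until its arguments meet. For $u>0$, move along this hyperbola from $(up,p')$ to the point $(\min\{up',p\},\max\{up',p\})$. By symmetry, this gives (K3). The case $u=0$ is trivial.
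\end{proof}

\begin{lemma}\label{lem:major}
Let $g$ be concave and Lipschitz on $[0,b]$, with all slopes at least $c\ge0$. Let $f_1,f_2:[0,t]\to[0,b]$ be nondecreasing, with $\int_0^s(f_1-f_2)\ge0$ for all $s\le t$. Then $\int_0^t\{g(f_1)-g(f_2)\}\ge c\int_0^t(f_1-f_2)$.
\end{lemma}

\begin{proof}
Let $g'$ be the left derivative, or the right derivative at $0$. Concavity gives $g(f_1)-g(f_2)\ge g'(f_1)(f_1-f_2)$. The function $s\mapsto g'\{f_1(s)\}-c$ is nonnegative and nonincreasing, so it is a nonnegative mixture of indicators of initial intervals. Its integral against $f_1-f_2$ is therefore nonnegative.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:causes}.}
Let $q_a>0$ be the probability that a cause is active under $a$, and let $q_{01}\ge q_0q_1$ be the probability that it is active under both. Let $\Ft_a$ be the law of $Z_j(a)$ given activity, and let $\psi$ be the generating function of $N$. With $v=\Ft_0(s)$,
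\[
\Pr\{T(0)>s,\ T(1)=\infty\}=\psi(1-q_0v-q_1+q_{01}v).
\]
Put $c=q_0q_1/q_{01}\le1$ and $e_a=q_a/c=q_{01}/q_{1-a}\le1$. Let $W\mid N\sim\operatorname{Binomial}(N,c)$, so that $\E z^W=\psi(1-c+cz)$, with $0^0=1$. The display equals $\E\{(1-e_0v)^W(1-e_1)^W\}$. Likewise $1-F_0(s)=\E(1-e_0v)^W$ and $1-p_1=\E(1-e_1)^W$. By inclusion--exclusion,
\[
\Pr\{T(0)\le s,\,UU\}=\E\big[\{1-(1-e_0v)^W\}\{1-(1-e_1)^W\}\big],
\]
and the same holds with the arms exchanged.

Take $L(y)=1-\exp(-e^y)$ and $V_n=\log(W+1/n)$. Then $L(y+V_n)=1-z^{W+1/n}$, where $z=\exp(-e^y)$. A subsequence of $K_{V_n}$ converges to some $K\in\sK_L$, which satisfies
\[
K(1-\E z^W,\ 1-\E z_*^W)=\E\{(1-z^W)(1-z_*^W)\}
\]
for $z,z_*\in(0,1)$, and by continuity for $z,z_*\in[0,1]$. This $K$ satisfies \eqref{eq:sections}.\qed

\paragraph{Proof of Theorem~\ref{thm:sign}.}
Put $g=K(\cdot,p_0)$, so that $K(p_0,F_1)=g(F_1)$. By Lemma~\ref{lem:key}, $g$ is concave, with $g(p_1)=\pi$ and $g(1)=p_0$. Concavity also gives $p_0p_1\le\pi\le p_1$. On $[0,p_1]$,
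\begin{equation}\label{eq:slope}
\text{every slope of $g$ is at least }\ \frac{p_0-\pi}{1-p_1}\ \ge\ \kappa .
\end{equation}
We claim that
\begin{equation}\label{eq:sandwich}
g(p_1U_0)\ \le\ K(F_0,p_1)\ \le\ g\{\min(F_0,p_1)\}.
\end{equation}
The first inequality is (K3) with $u=U_0(s)$. For the second, use $K(F_0,p_1)\le K(F_0,p_0)$ when $F_0\le p_1$, and $K(F_0,p_1)\le K(p_0,p_1)=g(p_1)$ otherwise.

For (a), apply Lemma~\ref{lem:major} with $f_1=p_1U_0$ and $f_2=F_1=p_1U_1$. By \eqref{eq:target} and \eqref{eq:sandwich}, this gives $\pi\Delta_{UU}(t)\ge\kappa p_1d(t)\ge0$. For (b), take $f_1=F_1$ and $f_2=\min(F_0,p_1)$, which gives $\pi\Delta_{UU}(t)\le\kappa p_1\Delta_{RP}(t)\le0$. Both claims follow because $\pi\le p_1$.

For (c), the map $w\mapsto\Delta^{K_w}(t)$ is continuous on $[0,p_1]$. It equals $d(t)$ at $w=0$ and $\Delta_{RP}(t)$ at $w=p_1$. Applying this, (a) and (b) at every horizon $s\le t$ gives the two equivalences.

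For optimality, use $K_w$ with $w<p_1$. Let the marginals be constant on $[0,t)$, with any remaining finite mass at $t$. For (a) take $(F_0,F_1)=(p_0,w)$, and for (b) take $(F_0,F_1)=(w,p_1)$. The respective ratios $\Delta_{UU}(t)/d(t)$ and $\Delta_{UU}(t)/\Delta_{RP}(t)$ both equal
\[
\frac{(\pi_w-w)/\pi_w}{(p_1-w)/p_1}=\frac{p_1}{\pi_w}\cdot\frac{p_0-w}{1-w},
\]
which tends to $\kappa$ as $w\uparrow p_1$.\qed

\paragraph{Proof of Corollary~\ref{cor:rule} and Proposition~\ref{prop:char}.}
Suppose that (K1)--(K3) hold, as they do under Assumption~6. Exchanging the arms preserves $K$ and reverses the sign of each effect, so we may assume $p_1\le p_0$. With $\kappa$ replaced by $0$, the proofs of Theorem~\ref{thm:sign}(a) and (b) use only (K1)--(K3). Part (a) gives the nonnegative case of the rule. Part (b) gives the nonpositive case, since $p_1\Delta_{RP}\le\Delta_R$.

Conversely, assume the rule. We specify marginals on $[0,t)$ as before.
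\begin{itemize}
\item Take $p_0=p_1=\eta$ and $F_0=F_1=z\le\eta$. Both halves of the rule apply, so $K(z,\eta)=K(\eta,z)$. This gives (K1).
\item Keep $p_0=p_1=\eta$ and let $z\le z'\le\eta$. Take $F_0=(z+z')/2$, and let $F_1$ equal $z$ on $[0,t/2)$ and $z'$ on $[t/2,t)$. Then $\Delta_R,\Delta_{SL}\ge0$ on $[0,t]$, and the rule says that $K(\cdot,\eta)$ is midpoint concave. Continuity gives (K2).
\item Take $p_0=p'$, $p_1=p$ and $U_0=U_1=u$. Then $\Delta_{SL}=0$ and $\Delta_R\ge0$, and the rule together with (K1) gives (K3).\qed
\end{itemize}

\paragraph{Proof of Corollary~\ref{cor:threshold}.}
Write $I_a(s)=\int_0^sF_a$, so that $\Delta_R=I_0-I_1$ and $p_0d=I_0-(p_0/p_1)I_1$. If $I_0\ge\Gamma I_1$ on $[0,t]$, both are nonnegative there, and the sign rule applies.

Suppose instead that $I_0(s)<\Gamma I_1(s)$ for some $s\le t$. Let $p_0\uparrow1$ and $p_1=\max\{p_0/\Gamma,F_1(\tau)\}$, placing the additional failures after $\tau$. These values are admissible and $p_0/p_1\to\Gamma$, so eventually $d(s)<0$. The independence copula $K_0$ then gives $\Delta_{UU}(s)=d(s)<0$.\qed

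\paragraph{Proof of Theorem~\ref{thm:shift}.}
The function $g=K(\cdot,p_0)$ is strictly increasing on $[0,p_1]$. This follows from \eqref{eq:slope} unless $\pi=p_0=p_1$. In that case $g(p_1)=p_1$, and the Lipschitz property forces $g(z)=z$ on $[0,p_1]$.

Thus $Q(s)$ is the unique solution of $g[F_1\{Q(s)\}]=K\{F_0(s),p_1\}$. By \eqref{eq:sandwich},
\[
p_1U_0(s)\le F_1\{Q(s)\}\le\min\{F_0(s),p_1\},
\]
which is the stated interval. The copulas $K_0$ and $K_{p_1}$ attain its endpoints. Under $K_w$, both sides of the defining equation are jointly continuous and the solution is unique. The solution is therefore continuous in $w$ and takes every intermediate value.\qed

\paragraph{Proof of Theorem~\ref{thm:size}.}
Let $K$ be concave in each argument, so that $\pi\in[p_0p_1,p_1]$. For $\eta\in[w,1]$, the function $z\mapsto\eta-K(z,\eta)$ is convex and vanishes at $z=1$. In fact this holds for every $\eta$, and it gives
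\begin{equation}\label{eq:chord}
\frac{\eta-K(z,\eta)}{1-z}\ \ge\ \frac{\eta-K(z',\eta)}{1-z'}\qquad(z\le z'<1),
\end{equation}
and likewise with the arguments exchanged. For $K_w$ and $w\le z<1$, the left side equals the constant $(\eta-w)_+/(1-w)$. For two such copulas, the numerators in \eqref{eq:target} differ by at most $2t\|K-K'\|_\infty$, and $|\Delta^{K'}(t)|\le t$. Hence
\begin{equation}\label{eq:lipschitz}
|\Delta^K(t)-\Delta^{K'}(t)|\le\frac{3t\,\|K-K'\|_\infty}{p_0p_1}.
\end{equation}

\emph{Part (a).} As $\pi_w$ runs continuously from $p_0p_1$ to $p_1$, we may choose $w$ with $\pi_w=\pi$. For $z\le p_0$ we have
\[
z\pi/p_0\le K(z,p_1)\le K_w(z,p_1).
\]
The first inequality is concavity. The second follows from $K(z,p_1)\le z$ when $z\le w$, and from \eqref{eq:chord} with $z'=p_0$ when $z\ge w$. The same argument applies to $K(p_0,\cdot)$ on $[0,p_1]$. Hence
\[
U_a(s)\le\Pr\{T(a)\le s\mid UU\}\le\Phi_{a,w}\{U_a(s)\},
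\]
which gives the bounds.

To attain the upper bound, draw a pair of ranks from $K_w$. Whenever the second rank lies in $[0,p_1]$, redraw it uniformly on that interval. The new copula equals $K_w(\xi,p_1)\eta/p_1$ for $\eta\le p_1$ and $K_w(\xi,\eta)$ otherwise. It is concave in each argument, because replacing part of a concave function by its chord preserves concavity. Its always-uncured distribution functions are $\Phi_{0,w}(U_0)$ and $U_1$. Redrawing the first rank on $[0,p_0]$ instead attains the lower bound. The class of copulas is convex, so \eqref{eq:lipschitz} gives all intermediate values.

\emph{Part (b).} By Lemmas~\ref{lem:class} and~\ref{lem:key} and by \eqref{eq:lipschitz}, the identified set is a closed subinterval of the set in (a). The same results give the bound on $\lambda_n-\lambda_-$.

Fix $K\in\sK_L$ and put $g=K(\cdot,p_0)$. We first represent $g$ as a mixture. The function $z-g(z)$ is convex, nondecreasing and zero at $0$. So there is a finite nonnegative measure $\mu$ on $[0,p_1)$ with
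\[
z-g(z)=(1-p_0)\int(z-w)_+\,\mu(dw),\qquad 0\le z\le p_1 .
\]
Let $\nu(dw)=(1-w)\mu(dw)$, and let $g'(p_1)$ be the left derivative. Writing $1-w=(p_1-w)+(1-p_1)$ and using \eqref{eq:slope},
\[
\nu[0,p_1)=\frac{(p_1-\pi)+(1-p_1)\{1-g'(p_1)\}}{1-p_0}\le1 .
\]
Complete $\nu$ to a probability measure by an atom at $p_1$, and set $K^\nu=\int K_w\,\nu(dw)$. For $\eta\ge w$,
\[
z-K_w(z,\eta)=\frac{(z-w)_+(1-\eta)}{1-w}.
\]
It follows that $K^\nu(z,p_0)=g(z)$ for $z\le p_1$. In particular, $\int\pi_w\,\nu(dw)=\pi$.

Next we compare the other section. For $z\le p_1$, the last display and \eqref{eq:chord} give
\[
z-K^\nu(z,p_1)=\frac{1-p_1}{1-p_0}\{z-K(z,p_0)\}\le z-K(z,p_1).
\]
For $p_1\le z\le p_0$, symmetry and the same two facts give
\[
p_1-K^\nu(z,p_1)=\frac{1-z}{1-p_0}(p_1-\pi)\le p_1-K(z,p_1).
\]
Thus $K(\cdot,p_1)\le K^\nu(\cdot,p_1)$ on $[0,p_0]$. By \eqref{eq:target},
\[
\pi\Delta^K(t)\le\int\pi_w\Delta^{K_w}(t)\,\nu(dw)\le\pi\max_w\Delta^{K_w}(t).
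\]
Since $K_w\in\sK_L$ and $\Delta^{K_w}(t)=\int_0^t\{\Phi_{0,w}(U_0)-\Phi_{1,w}(U_1)\}\,ds$, this proves the formula for $\lambda_+$.

Finally, \eqref{eq:sandwich} and the mixture representation of $g$ give
\[
\pi\Delta^K(t)\ge\int_0^t\{g(p_1U_0)-g(p_1U_1)\}\,ds
=\int\pi_w\int_0^t\{\Phi_{1,w}(U_0)-\Phi_{1,w}(U_1)\}\,ds\,\nu(dw).
\]
This proves the bound on $\lambda_-$. If $p_0=p_1$, then $\Phi_{0,w}=\Phi_{1,w}$, and the minimizing $K_w$ attains the bound.\qed

\paragraph{Proof of Proposition~\ref{prop:poisson}.}
Given $N(0)=n$, the probability that $N(1)\ge1$ is
\[
\omega(n)=1-(1-\gamma/\theta_0)^ne^{-(\theta_1-\gamma)} .
\]
This sequence is nonnegative, nondecreasing and concave, so $\omega(n)/n$ is nonincreasing for $n\ge1$. The law of $N(0)$ given $UU$ is proportional to $\omega(n)\Pr\{N(0)=n\}$ on $n\ge1$. In likelihood ratio order, it therefore lies above the zero-truncated Poisson law and below the size-biased law $1+\operatorname{Poisson}(\theta_0)$.

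Write $\theta=\theta_0$ and $v=\Ft_0(s)$. Averaging the nonincreasing function $n\mapsto(1-v)^n$ gives
\[
(1-v)e^{-\theta v}\le\Pr\{T(0)>s\mid UU\}\le\frac{e^{-\theta v}-e^{-\theta}}{1-e^{-\theta}}=1-U_0(s).
\]
The outer terms differ by $e^{-\theta v}(v+\zeta/\theta)-\zeta/\theta$. This is maximized at $v_*=(1-\zeta)/\theta$, where it equals $\varepsilon(\theta)$. The same argument applies to arm $1$, so for both arms
\[
0\le\Pr\{T(a)\le s\mid UU\}-U_a(s)\le\varepsilon(\theta_a).
\]
Subtracting and integrating proves the bounds. Since $(\theta/2)\coth(\theta/2)\ge1$, we have $0\le1-\zeta\le\theta/2$. Hence $v_*\in[0,1/2]$ and $\varepsilon(\theta)\le(1-\zeta)^2/(2\theta)\le\theta/8$.

For sharpness, take $\Ft_0=v_*$ on $[0,t)$ and let $\gamma=\theta_1\downarrow0$. Every patient who is uncured under treatment is then in $UU$, so arm $1$ contributes no error. Moreover $\omega(n)/\theta_1\to n/\theta_0$ from below, so the law of $N(0)$ given $UU$ tends to the size-biased law. The difference therefore tends to $t\varepsilon(\theta_0)$. Exchanging the arms handles the lower bound.

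If $0<\gamma<\theta_0$, then $\omega$ is strictly increasing. So $N(0)$ is strictly larger, in likelihood ratio order, in $UU$ than in $UC$. Averaging $(1-v)^n$ with $0<v<1$ and integrating over time gives $B_{0,UU}<B_{0,UC}$.\qed

\section{Details of the Worked Example}\label{sec:details}

Put $y=(w/p_1)^{1/2}\in[0,1]$. Under $K_w$, the always-uncured consist of patients whose ranks are preserved and patients whose ranks are independent. The mean effects in these two groups are
\[
\frac{2y}3-\frac{y^2}4\le\frac5{12}
\qquad\text{and}\qquad
\frac16+\frac{2y^2}{3(1+y)}-\frac{y^2}4\le\frac16+\frac y3-\frac{y^2}4\le\frac5{18}.
\]
At $y=1$ only the first group remains and its bound is attained, so $\lambda_+=5/12$.

With $k=(p_0-w)/(1-w)$, we have
\[
\Phi_{1,w}(u)=\frac{ku+(1-k)\min(u,y^2)}{k+(1-k)y^2},
\]
and therefore
\[
\int_0^1\{\Phi_{1,w}(s)-\Phi_{1,w}(s^2)\}\,ds
=\frac16-\frac{(1-k)\,y^2(1-y)(1-3y)}{6\{k+(1-k)y^2\}} .
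\]
The subtracted term is positive only when $y<1/3$. There $(1-k)/k=3/(2-y^2)\le27/17$ and $y^2(1-3y)\le4/243$, so the term is less than $0.0044$. Theorem~\ref{thm:size}(b) gives $\lambda_-\ge0.162$, and Theorem~\ref{thm:sign}(c) gives $\lambda_-\le d(1)=1/6$.

\end{document}
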